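\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{convn}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Wild}{Wild}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Rcc}{\mathcal R}
\newcommand{\Tcc}{\mathcal T}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\FP}{\mathrm{FP}_\infty}
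\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\fb}{\mathbf f}
\newcommand{\hb}{\mathbf h}
\newcommand{\xb}{\mathbf x}

\begin{document}

\title[Symbolic powers and moduli of singularities]{Regularity of symbolic powers and moduli of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be a homogeneous ideal of a polynomial ring, defining a projective scheme $X$. Herzog, Hoa and Trung asked whether the regularity of the symbolic power $I^{(n)}$ is bounded by a linear function of $n$, and counterexamples were found recently. We prove that every counterexample comes from singularities that vary in moduli: the linear bound holds whenever the completed local rings of $X$ fall into finitely many isomorphism classes. There is no restriction on the dimension, the characteristic, or the symbolic Rees algebra. The result applies to all toric ideals, to Schubert varieties, and to every other scheme with finitely many orbits. More generally, we show that the order of growth of $\max_{j\le n}\reg I^{(j)}$ is determined by the singularities of $X$. In particular, it does not depend on the projective embedding.
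\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a non-zero proper homogeneous ideal $I$ of $R=k[x_1,\ldots,x_r]$. This paper is about the growth of the Castelnuovo--Mumford regularity of the \emph{symbolic powers}
$$
I^{(n)}=\bigcap_{\pp\in\Min(I)}I^nR_\pp\cap R.
$$
If $\omega(I^{(n)})$ denotes the largest degree of a minimal generator of $I^{(n)}$, then $n\le\omega(I^{(n)})\le\reg I^{(n)}$. These numbers do not change under field extensions, so we assume throughout that $k$ is algebraically closed. We put $X=\Proj(R/I)\subseteq\Pbb^{r-1}$.

For ordinary powers, $\reg I^n$ is eventually linear in $n$, by Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{K}. Their proofs rest on the finite generation of the Rees algebra. The symbolic Rees algebra $\Rcc_s(I)=\bigoplus_{n\ge0}I^{(n)}t^n$ can fail to be finitely generated already for a monomial curve \cite{GNW}, and the following problem was open for more than twenty years.

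\begin{quest}[Herzog--Hoa--Trung {\cite[Question 2 and the discussion after it]{HeHoT}}]
\label{quest_linear}
Is $\reg I^{(n)}$ bounded by a linear function of $n$?
\end{quest}

There have been two main sources of positive answers.
\begin{enumerate}
\item The algebra $\Rcc_s(I)$ is finitely generated; see \cite[Theorem 3.4]{HNN}. This includes monomial ideals, for which Dung, Hien, Nguyen and Trung \cite{DHNT} computed the limits of $\reg I^{(n)}/n$ and $\omega(I^{(n)})/n$.
\item The ideals $I^{(n)}$ and $I^n$ agree outside finitely many points of $\Pbb^{r-1}$. This includes curves and schemes with isolated singularities; see \cite{Ch}, \cite[Section 2]{HeHoT} and \cite[Theorem 2.8]{Niu}.
\end{enumerate}
In general the answer is negative. H\`a and T.N. Trung \cite{HT} showed that in characteristic zero the ideal
\begin{equation}
\label{eq_HNN}
I=(x^3,y^3)\cap\big(axy-b(x^2+y^2),\,z\big)\subseteq k[a,b,x,y,z],
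\end{equation}
proposed in \cite{HNN}, has $\reg I^{(n)}=n^2/4+O(n)$. They also found a prime ideal with quadratic growth over every field. Hoang and Tam \cite{HoTa} constructed prime ideals with growth $n^e$ for every even $e\ge2$.

These results leave a wide gap. For instance, neither (1) nor (2) covers toric ideals (Example \ref{exm_toric}). The problem is now to understand what separates the two kinds of behavior.

\begin{quest}
\label{quest_cause}
Which feature of $X\subseteq\Pbb^{r-1}$ causes superlinear growth of $\reg I^{(n)}$? Does it depend on the embedding?
\end{quest}

Our first main result says that the cause is always a family of singularities varying in moduli.

\begin{thm}[See Theorem \ref{thm_main}]
\label{thm_intro_linear}
Assume that the completed local rings $\Oh_{X,x}$ at the closed points of $X$ fall into finitely many isomorphism classes of $k$-algebras. Then there is a constant $C$ such that
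$$
\omega(I^{(n)})\le\reg I^{(n)}\le Cn\quad\text{for all } n\ge1.
$$
It suffices to make the assumption for those points at which the local symbolic Rees algebra is not finitely generated.
\end{thm}

In cases (1) and (2) there are only finitely many such points, so the theorem contains both linear bounds. But it allows finite generation to fail along subvarieties of any dimension, and these may be nested in each other.

\begin{cor}[Corollary \ref{cor_classes}]
Question \ref{quest_linear} has a positive answer if $X$ has finitely many orbits under a group of automorphisms. In particular, this is so for toric ideals, Schubert varieties, spherical varieties and nilpotent orbit closures. The answer is also positive for varieties with quotient singularities and for complex klt threefolds.
\end{cor}

The second main result applies to every rate of growth. Put
$$
\rho_I(n)=\max_{1\le j\le n}\reg I^{(j)}.
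$$
Closed points $x\in X$ and $y\in Y$ are \emph{stably equivalent} if there is an isomorphism of $k$-algebras $\Oh_{X,x}[[t_1,\ldots,t_a]]\cong\Oh_{Y,y}[[t_1,\ldots,t_b]]$ for some $a,b\ge0$.

\begin{thm}[See Theorem \ref{thm_main}]
\label{thm_intro_compare}
Let $J$ be a non-zero proper homogeneous ideal of another polynomial ring, defining the projective scheme $Y$. If every closed point of $X$ is stably equivalent to a point of $Y$, then $\rho_I(n)=O(\rho_J(n))$. In particular, up to a bounded factor, $\rho_I$ depends only on the abstract scheme $X$.
\end{thm}

We do not decide whether $\reg I^{(n)}/n$ converges under the hypothesis of Theorem \ref{thm_intro_linear}, and we give no formula for $C$.

The main tool is a way to localize a bound on the regularity. Given a function $g$, we form the ring of sequences of infinite matrices whose $n$-th term has entries of degree $O(g(n))$. The symbolic powers define a right ideal of this ring. The bound $\reg I^{(n)}=O(g(n))$ holds precisely when this right ideal has a resolution by finitely generated projective modules. That condition makes sense on every affine scheme and satisfies descent, so it fails along a well-defined closed set, which we call the \emph{wild locus}. We show that the wild locus has no isolated points. If the singularity were constant along one of its components, then a transversal slice would have an isolated wild point.

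Several ideas have earlier counterparts. Rings of sequences of polynomials were used to study degree bounds by van den Dries and Schmidt \cite{vdDS}. The absence of isolated wild points is a local analogue of the principle of Gruson, Lazarsfeld and Peskine \cite{GLP} that a complex which is exact off a small set still controls regularity. That a scheme is a product along a locus of isomorphic singularities is a theorem of Ephraim \cite{Ep} for complex analytic spaces; see Chiu and Hauser \cite{CH} for algebraic varieties. We use a weak form of this statement, which we prove in all characteristics.

The paper is organized as follows. Section \ref{sect_prelim} collects background material. In Section \ref{sect_wild} we define the wild locus and prove that it is compatible with smooth morphisms and with flat quasi-finite morphisms. Section \ref{sect_components} shows that the singularities vary along each of its components. The main theorems and their applications are deduced in Section \ref{sect_growth}.

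\section{Preliminaries}
\label{sect_prelim}

We refer to \cite{Mat} for commutative algebra and to \cite{EGA} for \'etale and smooth morphisms. An \emph{affine algebra} is a finitely generated commutative $k$-algebra. Closed subsets of its spectrum are determined by their closed points, and we use this without comment.

\subsection{Symbolic powers}
The definition of $I^{(n)}$ makes sense for every ideal $I$ of a noetherian ring $A$. We put $I^{(0)}=A$, and $I^{(n)}=A$ if $I=A$. The next lemma is standard; part (iii) is a simple instance of the binomial formula of \cite{HNTT}.

\begin{lem}
\label{lem_symbolic}
Let $I$ be an ideal of an affine algebra $A$.
\begin{enumerate}[\quad\rm(i)]
\item There is $c\ge1$ such that $I^{(n)}:f^\infty=I^{(n)}:f^{cn}$ for all $f\in A$ and $n\ge1$.
\item If $A\to B$ is smooth, or flat and quasi-finite, then $(IB)^{(n)}=I^{(n)}B$.
\item In the polynomial ring $A[u]$ we have $(I,u)^{(n)}=\sum_{j=0}^nI^{(j)}u^{n-j}A[u]$.
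\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $c$ with $\pp^cA_\pp\subseteq IA_\pp$ for all $\pp\in\Min(I)$. Let $Q$ be the $\pp$-primary component of $I^{(n)}$. Then $Q:f^{cn}=A$ if $f\in\pp$, and $Q:f^\infty=Q$ otherwise.

(ii) The fibers have no embedded points. By \cite[Theorem 23.2]{Mat} and going-down, the associated primes of $B/I^{(n)}B$ are the minimal primes of $IB$. At these primes $I^{(n)}B$ agrees with $I^nB$.

(iii) As an $A$-module, the quotient of $A[u]$ by the right-hand side is
\begin{equation}
\label{eq_decomposition}
\bigoplus_{j=1}^n(A/I^{(j)})\,u^{n-j},
\end{equation}
and $u$ acts nilpotently on it. Hence its associated primes are the ideals $(\pp,u)$ with $\pp\in\Min(I)$. At these primes the right-hand side agrees with $(I,u)^n$.
\end{proof}

Let $I\subseteq R$ be non-zero, proper and homogeneous, and let $\mm$ be the graded maximal ideal of $R$. The Zariski--Nagata theorem gives $I^{(n)}\subseteq\mm^n$, so $\rho_I(n)\ge n$. The module $R[u]/(I,u)^{(n)}$ has the same local cohomology with respect to $\mm$ and to $(\mm,u)$. Therefore \eqref{eq_decomposition} yields
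\begin{equation}
\label{eq_add_variables}
\reg\,(I,u_1,\ldots,u_c)^{(n)}=\max_{1\le j\le n}\{\reg I^{(j)}+n-j\}
\end{equation}
for $c=1$, and then by induction for all $c\ge1$.

\subsection{Modules of type $\FP$}
Let $\Lambda$ be a ring, not necessarily commutative. A right $\Lambda$-module $N$ is \emph{of type $\FP$} if it has a resolution, possibly infinite, by finitely generated projective modules. We often use the following consequence of Schanuel's lemma \cite[Section VIII.4]{Br}: if $0\to K\to P\to N\to0$ is exact and $P$ is finitely generated projective, then $N$ is of type $\FP$ if and only if $K$ is.

\begin{lem}
\label{lem_descent}
Let $\Lambda\to\Lambda'$ be a ring homomorphism such that $\Lambda'$ is a flat left $\Lambda$-module. If $N$ is of type $\FP$, then so is the $\Lambda'$-module $N\otimes_\Lambda\Lambda'$. The converse holds if $\Lambda'$ is faithfully flat.
\end{lem}
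\begin{proof}
The first assertion is clear. For the converse, some finitely generated submodule $N_0\subseteq N$ satisfies $(N/N_0)\otimes\Lambda'=0$, so $N=N_0$. Take an exact sequence $0\to K\to\Lambda^m\to N\to0$. Then $K\otimes\Lambda'$ is of type $\FP$, and we repeat the argument with $K$.
\end{proof}

\subsection{Degrees in affine algebras}
Present an affine algebra $A$ as a quotient of a polynomial ring. For $a\in A$, let $\deg a$ be the least degree of a polynomial representing $a$, with $\deg0=0$. The degree of a vector or a matrix is the supremum of the degrees of its entries. A homomorphism of affine algebras multiplies degrees by at most a constant. In particular, a change of presentation changes degrees by a bounded factor.

\begin{lem}
\label{lem_preimage}
Let $\mu\colon P\to Q$ be a homomorphism of affine algebras, or of finite free modules over an affine algebra. There is a constant $C$ such that every $q\in\mu(P)$ has a preimage of degree at most $C(\deg q+1)$.
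\end{lem}
\begin{proof}
In the case of algebras, write $Q=k[x]/\af$, and let $q_j(x)$ represent the images of the generators $y_j$ of $P$. Take a Gr\"obner basis of $\af+(y_j-q_j(x))_j\subseteq k[x,y]$ for an order eliminating $x$. The normal form of a polynomial representing $q$ lies in $k[y]$ and gives a preimage of $q$. There are positive weights on the variables for which the leading term of each basis element is its term of largest weight; see \cite[Proposition 1.11]{St}. Division by the basis does not increase the weighted degree, which gives the bound.

For modules, apply this to the induced map of symmetric algebras and take the linear part of the preimage.
\end{proof}

\subsection{Artin approximation}
We use the following form of \cite[Theorem 6.1]{Ar}. Given a finite system of polynomial equations $F(x,y)=0$ over a field $K$, there is an integer $m$ such that every solution $y(x)$ modulo $(x)^m$ agrees modulo $(x)^2$ with an exact solution in the henselization of $K[x]$ at the origin.

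For a morphism $\alpha$ and an ideal $\af$ on its target, $\alpha^*\af$ denotes the extended ideal.

\begin{lem}
\label{lem_Artin}
Let $K$ be a field, $\af,\bfr\subseteq K[x_1,\ldots,x_N]$ ideals, and $w\in K^N$. Consider the condition
\begin{itemize}
\item[$(*_m)$] there is $\varphi\in K[x]^N$ with $\varphi(0)=w$, with invertible Jacobian matrix at $0$, and with $\varphi^*\bfr+(x)^m=\af+(x)^m$.
\end{itemize}
\begin{enumerate}[\quad\rm(i)]
\item If $\Oh_{V(\af),0}\cong\Oh_{V(\bfr),w}$ as $K$-algebras, then $(*_m)$ holds for all $m$.
\item If $(*_m)$ holds for all $m$, then there are an affine $K$-scheme $U$, a $K$-point $u$ of $U$, and \'etale morphisms $\alpha,\beta\colon U\to\Abb^N_K$ such that $\alpha(u)=0$, $\beta(u)=w$ and $\alpha^*\af=\beta^*\bfr$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $O$ be the common completed local ring, and let $z_1,\ldots,z_e$ minimally generate its maximal ideal. After a change of coordinates, any surjection $K[[x_1,\ldots,x_N]]\to O$ sends $x_i$ to $z_i$ for $i\le e$ and to $0$ for $i>e$. So the given isomorphism lifts to the ambient power series rings. Now truncate.

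(ii) Write $\af=(f_i)$ and $\bfr=(h_j)$. Apply Artin's theorem to the system
\begin{equation}
\label{eq_system}
h_j(\varphi)=\sum_ia_{ji}f_i,\qquad f_i=\sum_jb_{ij}h_j(\varphi)
\end{equation}
in the unknowns $\varphi,a_{ji},b_{ij}$. The exact solution is defined on an affine \'etale neighborhood $\alpha\colon(U,u)\to(\Abb^N_K,0)$. The morphism $\beta=\varphi$ is \'etale at $u$, hence everywhere after shrinking $U$.
\end{proof}

\section{The wild locus of an ideal}
\label{sect_wild}

\begin{convn}
In this section and the next, we fix an integer-valued function $g$ with $g(n)\ge n$ for all $n\ge1$. All notions introduced below depend on $g$.
\end{convn}

Let $A$ be an affine algebra and $A^\infty=\bigoplus_{i\in\N}A$. By a \emph{matrix} we mean an $\N\times\N$ matrix over $A$ whose columns lie in $A^\infty$. Define
$$
\Lambda(A)=\big\{\phi=(\phi_n)_{n\ge1}\ \big|\ \text{each $\phi_n$ is a matrix, and }\textstyle\sup_n\deg(\phi_n)/g(n)<\infty\big\}.
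$$
This is a ring under termwise operations. It does not depend on the presentation of $A$, and it is functorial in $A$. For $f\in A$, the bold letter $\fb$ denotes the central element $(f^{g(n)})_n$ of $\Lambda(A)$.

A \emph{family} over $A$ is a sequence $M=(M_n)_{n\ge1}$ of submodules of $A^\infty$. It defines the right ideal
$$
M^\sharp=\{\phi\in\Lambda(A)\mid\text{the columns of $\phi_n$ lie in $M_n$ for all $n$}\}.
$$
For an ideal $I\subseteq A$, we place $I^{(n)}$ in the first summand of $A^\infty$ and write $I^\sharp$ for the right ideal defined by the family $(I^{(n)})_n$.

\begin{rem}
\label{rem_basic}
(i) Let $E_n$ be finite non-empty sets. By choosing bijections $E_n\times\N\to\N$, we can \emph{merge} matrices $\phi_{n,e}$, $e\in E_n$, into one matrix that lists all their columns. In particular, every finitely generated right ideal of $\Lambda(A)$ is principal.

(ii) If $M^\sharp=\phi\Lambda(A)$, then the columns of $\phi_n$ generate $M_n$. Indeed, every vector in $M_n$ is the only non-zero column of some element of $M^\sharp$.

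(iii) The kernel of left multiplication by $\phi$ on $\Lambda(A)$ is $(\ker\phi)^\sharp$, where $\ker\phi$ is the family $(\ker\phi_n)_n$.

(iv) If each $F_n\subseteq A^\infty$ is spanned by some of the standard basis vectors, then $F^\sharp$ is generated by an idempotent, so it is finitely generated and projective. We view free modules with a given finite basis as submodules of $A^\infty$ in this way.
\end{rem}

\begin{defn}
An ideal $I\subseteq A$ is \emph{tame} if $I^\sharp$ is of type $\FP$ over $\Lambda(A)$. The \emph{wild locus} $\Wild(I)\subseteq\Spec A$ is the complement of the union of all open sets $D(f)$ such that $IA_f$ is tame.
\end{defn}

The unit ideal is tame, so $\Wild(I)$ is a closed subset of $V(I)$. The link with regularity is the following.

\begin{prop}
\label{prop_reg}
A non-zero proper homogeneous ideal $I\subseteq R$ is tame if and only if $\reg I^{(n)}=O(g(n))$.
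\end{prop}
\begin{proof}
Let $\cdots\to F^1_n\to F^0_n=R$ be the minimal graded free resolution of $R/I^{(n)}$, with homogeneous bases. Let $M^i_n$ be the image of $F^i_n\to F^{i-1}_n$. Let $b_i(n)$ be the largest shift in $F^i_n$, or $0$ if $F^i_n=0$. Since $F^i_n=0$ for $i>r$, we have $\reg I^{(n)}=O(g(n))$ if and only if $b_i=O(g)$ for every $i$.

Suppose that $b_{i-1}$ and $b_i$ are $O(g)$. Then the maps $F^i_n\to F^{i-1}_n$ define an element of $\Lambda(R)$, and
\begin{equation}
\label{eq_syzygy}
0\longrightarrow(M^{i+1})^\sharp\longrightarrow(F^i)^\sharp\longrightarrow(M^i)^\sharp\longrightarrow0
\end{equation}
is exact. Only the surjectivity needs an argument. If a vector in $M^i_n$ has entries of degree at most $D$, then its homogeneous components lie in $M^i_n$ and have degree at most $D+b_{i-1}(n)$. As all shifts are non-negative, it has a preimage with entries of degree at most $D+b_{i-1}(n)$.

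If all $b_i$ are $O(g)$, the sequences \eqref{eq_syzygy} show that $I^\sharp=(M^1)^\sharp$ is of type $\FP$. Conversely, assume that $(M^i)^\sharp$ is of type $\FP$ and $b_{i-1}=O(g)$; this holds for $i=1$ if $I$ is tame. Write $(M^i)^\sharp=\phi\Lambda(R)$. The homogeneous components of the columns of $\phi_n$ generate $M^i_n$, so $b_i(n)\le\deg\phi_n+b_{i-1}(n)=O(g(n))$. By \eqref{eq_syzygy}, $(M^{i+1})^\sharp$ is of type $\FP$. Induction on $i$ finishes the proof.
\end{proof}

The main result of this section is

\begin{thm}
\label{thm_pullback}
Let $\pi\colon\Spec B\to\Spec A$ be a morphism of spectra of affine algebras which is smooth, or flat and quasi-finite. Then for every ideal $I\subseteq A$,
$$
\Wild(IB)=\pi^{-1}(\Wild(I)).
$$
\end{thm}

We first treat three elementary kinds of extensions.

\begin{lem}
\label{lem_basechange}
Let $B$ be one of the following:
\begin{enumerate}[\quad\rm(a)]
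\item a localization $A_f$;
\item an $A$-algebra which is free of finite positive rank;
\item the polynomial ring $A[t]$.
\end{enumerate}
Then $\Lambda(B)$ is a flat left $\Lambda(A)$-module, and $I^\sharp\otimes_{\Lambda(A)}\Lambda(B)\cong(IB)^\sharp$. In case {\rm(a)} we have $\Lambda(B)=\Lambda(A)[1/\fb]$. In cases {\rm(b)} and {\rm(c)}, $\Lambda(B)$ is faithfully flat, so $I$ is tame if and only if $IB$ is.
\end{lem}
\begin{proof}
By Lemma \ref{lem_symbolic}(ii), $(IB)^{(n)}=I^{(n)}B$. Once flatness is known, the tensor product is the right ideal $I^\sharp\Lambda(B)$, which lies in $(IB)^\sharp$. So it suffices to check flatness and the reverse inclusion.

(a) An element of $A_f$ of degree at most $D$ has the form $a/f^D$ with $\deg a=O(D)$. Hence $\Lambda(A)[1/\fb]\to\Lambda(A_f)$ is surjective. It is injective because one power of $f$ kills the kernel of $A\to A_f$. If $\phi\in\Lambda(A)$ maps into $(IA_f)^\sharp$, then $\fb^c\phi\in I^\sharp$ for some $c$, by Lemma \ref{lem_symbolic}(i) and the inequality $g(n)\ge n$.

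(b) Let $e_1,\ldots,e_m$ be a basis of $B$. Multiplication by an algebra generator of $B$ is given by a fixed matrix over $A$. So an element of $B$ of degree at most $D$ has coordinates of degree $O(D+1)$. Thus $\Lambda(B)=\bigoplus_i\Lambda(A)e_i$ and $(IB)^\sharp=\bigoplus_iI^\sharp e_i$.

(c) For $c\ge1$, let $L_c$ be the left $\Lambda(A)$-submodule of $\Lambda(B)$ formed by the elements whose $n$-th term has the form $\sum_{j=0}^{cg(n)}\phi_{n,j}t^j$, with matrices $\phi_{n,j}$ over $A$. Merging the $\phi_{n,j}$ gives an isomorphism of left modules $L_c\cong\Lambda(A)$. Since $\Lambda(B)$ is the increasing union of the $L_c$, it is flat. It is faithfully flat, because setting $t=0$ shows that $\Lambda(A)$ is a direct summand of it. Finally, both $I^\sharp L_c$ and $(IB)^\sharp\cap L_c$ correspond to $I^\sharp$ under the isomorphism $L_c\cong\Lambda(A)$, so they are equal.

The last assertion follows from Lemma \ref{lem_descent}.
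\end{proof}

\begin{lem}
\label{lem_Zariski}
The ideal $IA_f$ is tame if and only if $D(f)\cap\Wild(I)=\emptyset$.
\end{lem}
\begin{proof}
Tameness is preserved by inverting an element, by Lemmas \ref{lem_descent} and \ref{lem_basechange}. So we may replace $A$ by $A_f$, and it suffices to show that $I$ is tame if $\sum_{i=1}^ma_if_i=1$ and every $IA_{f_i}$ is tame. Raising this equation to the power $mg(n)$ shows that $\fb_1,\ldots,\fb_m$ generate the unit ideal of the center of $\Lambda(A)$. Hence $\prod_i\Lambda(A)[1/\fb_i]$ is faithfully flat over $\Lambda(A)$, and Lemma \ref{lem_descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pullback}]
The assertion holds for principal open immersions. It therefore holds for all open immersions of affine schemes, and it is local on the source and the target. It is also stable under composition.

\textsf{Step 1:} If $B$ is free of finite positive rank over $A$, then
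\begin{equation}
\label{eq_image}
\pi(\Wild(IB))=\Wild(I).
\end{equation}
Indeed, both sides are closed. By Lemmas \ref{lem_basechange} and \ref{lem_Zariski}, an open set $D(f)$ misses one side if and only if it misses the other.

\textsf{Step 2:} Let $B=A[t]$. The set $\Wild(IB)$ is stable under all translations $t\mapsto t+a$ with $a\in k$. So it equals $\pi^{-1}(W)$ for a closed set $W$. As in Step 1, $D(f)$ misses $W$ if and only if it misses $\Wild(I)$. Hence $W=\Wild(I)$.

\textsf{Step 3:} Let $B=A[t]/(p)$, where $p$ is monic of degree $d\ge1$. Let $B'$ be the splitting algebra of $p$, that is, the quotient of $A[t_1,\ldots,t_d]$ by the relations expressing $p(t)=\prod_i(t-t_i)$. It is free of rank $d!$ over $A$, and free of rank $(d-1)!$ over $B$ via $t\mapsto t_1$. The symmetric group preserves $\Wild(IB')$ and acts transitively on the points above any closed point of $\Spec A$. By \eqref{eq_image}, $\Wild(IB')$ is therefore the full preimage of $\Wild(I)$. Applying \eqref{eq_image} to $B\to B'$, we get $\Wild(IB)=\pi^{-1}(\Wild(I))$.

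\textsf{Step 4:} Locally, an \'etale morphism is an open immersion followed by a morphism as in Step 3. Locally, a smooth morphism is an \'etale morphism followed by morphisms as in Step 2. This proves the theorem for smooth $\pi$.

\textsf{Step 5:} Let $\pi\colon U\to V$ be flat and quasi-finite, let $u\in U$ be a closed point, and put $v=\pi(u)$. By \cite[18.12.1]{EGA}, there are an \'etale neighborhood $(V',v')$ of $(V,v)$ and an open set $U'\subseteq U\times_VV'$ which is finite over $V'$ and has $u'=(u,v')$ as its only point above $v'$. We may assume that $V'$ is affine and that $U'$ is free over it. By Step 4 and \eqref{eq_image}, each of the points $u,u',v',v$ lies in the corresponding wild locus if and only if the next one does.
\end{proof}

Next we show that the wild locus only contains points where finite generation fails.

\begin{prop}
\label{prop_noetherian}
Let $\pp\in\Spec A$. If $\Rcc_s(IA_\pp)$ is a finitely generated $A_\pp$-algebra, then $\pp\notin\Wild(I)$.
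\end{prop}
\begin{proof}
Suppose that $\Rcc_s(IA_\pp)$ is generated in degrees at most $d$, where $d\ge1$. Let $\bigoplus_nJ_nt^n$ be the subalgebra of $\Rcc_s(I)$ generated in degrees at most $d$. The ideals $J_n$ decrease, and $\bigoplus_nJ_n/J_{n+1}$ is a finitely generated $A$-algebra. Hence the modules $A/J_n$ have only finitely many associated primes in total. Choose $f\notin\pp$ lying in all those which are not contained in $\pp$. The submodule $I^{(n)}/J_n$ of $A/J_n$ vanishes at $\pp$, so it vanishes on $D(f)$. Replacing $A$ by $A_f$, we may assume that $\Rcc_s(I)$ is finitely generated. We show that $I$ is then tame.

Write $\Rcc_s(I)$ as a quotient of a polynomial ring $P$ over $A$ whose variables have positive weights. Take an exact sequence
$$
\cdots\longrightarrow G^2\longrightarrow G^1\longrightarrow G^0=P\longrightarrow A[t],
$$
where the $G^i$ are finite graded free $P$-modules generated in non-negative weights. The components $G^i_n$ of weight $n$, with their monomial bases, form a free resolution of $I^{(n)}$ over $A$. For each $i$, the map starting at $G^i_n$ has entries of degree $O(n)$. A vector of degree $D$ over $A$ in $G^i_n$, or in $At^n$, has degree at most $D+n$ over $P$, or in $A[t]$. If it lies in the image of the preceding map, then by Lemma \ref{lem_preimage} it has a preimage of weight $n$ and of degree at most $C_i(D+n)$. Thus the modules $(G^i)^\sharp$ form a projective resolution of $I^\sharp$.
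\end{proof}

\section{Components of the wild locus}
\label{sect_components}

In this section we prove that the singularities vary along every component of the wild locus.

\begin{thm}
\label{thm_components}
Let $I$ be an ideal of $k[x_1,\ldots,x_N]$, and let $W$ be an irreducible component of $\Wild(I)$. Then for every complete local $k$-algebra $O$, the closed points $w\in W$ with $\Oh_{V(I),w}\cong O$ are not dense in $W$.
\end{thm}

The key is the case $\dim W=0$.

\begin{prop}
\label{prop_isolated}
For every ideal $I$ of $A=k[x_1,\ldots,x_d]$, the set $\Wild(I)$ has no isolated points.
\end{prop}
\begin{proof}
Both ideals of $k$ are tame, so let $d\ge1$. Suppose that the origin is an isolated point of $\Wild(I)$. Choose $h\in A$ with $D(h)\cap\Wild(I)=\{0\}$. We will show that $IA_h$ is tame, which is a contradiction.

Write $\Lambda=\Lambda(A)$. Let $\Tcc$ be the class of families $M$ over $A$ such that $M^\sharp[1/\hb\xb_i]$ is of type $\FP$ over $\Lambda[1/\hb\xb_i]$ for $i=1,\ldots,d$. By Lemmas \ref{lem_basechange} and \ref{lem_Zariski}, the family $(I^{(n)})_n$ lies in $\Tcc$. If $M\in\Tcc$, then by merging we find $\phi\in M^\sharp$ which generates each of these $d$ modules. For every such $\phi$, the family $\ker\phi$ lies in $\Tcc$, by Remark \ref{rem_basic}(iii).

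\textbf{Claim}: If $M\in\Tcc$, then $M^\sharp[1/\hb]$ is finitely generated over $\Lambda[1/\hb]$.

Assume the claim. For $M\in\Tcc$ we then obtain $\phi\in M^\sharp$ and an exact sequence
$$
0\longrightarrow(\ker\phi)^\sharp[1/\hb]\longrightarrow\Lambda[1/\hb]\xrightarrow{\ \phi\ }M^\sharp[1/\hb]\longrightarrow0
$$
with $\ker\phi\in\Tcc$. Repeating this shows that $M^\sharp[1/\hb]$ is of type $\FP$. In particular, $IA_h$ is tame. It remains to prove the claim.

\textsf{Step 1:} We choose the generators. By the above, there are
$$
\phi^1\in M^\sharp,\quad\phi^2\in(\ker\phi^1)^\sharp,\quad\ldots,\quad\phi^d\in(\ker\phi^{d-1})^\sharp
$$
which generate these right ideals after inverting any one of the $\hb\xb_i$. Here the superscripts are indices. For $0\le p\le d$, put
$$
D_p(n)=\sum_{j>p}\deg\phi^j_n.
$$
The vectors of degree at most $D_0(n)$ in $M_n$ form a $k$-vector space of at most countable dimension. Let $\theta_n$ be a matrix whose columns span it. As $D_0=O(g)$, the sequence $\theta=(\theta_n)_n$ lies in $M^\sharp$. Given $\psi\in M^\sharp$, we will show that
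\begin{equation}
\label{eq_goal}
\hb^c\psi\in\phi^1\Lambda+\theta\Lambda\quad\text{for some } c\ge0.
\end{equation}

\textsf{Step 2:} Consider the \v{C}ech complex
$$
0\longrightarrow A\longrightarrow\bigoplus_iA_{x_i}\longrightarrow\cdots\longrightarrow A_{x_1\cdots x_d}\longrightarrow0
$$
with differential $\partial$. It is $\Z^d$-graded. Its component of multidegree $(a_1,\ldots,a_d)$ is exact unless all $a_i$ are negative, in which case it is concentrated in the last term. So there is a $k$-linear homotopy $\sigma$, preserving multidegrees, such that
$$
\partial\sigma+\sigma\partial=\mathrm{id}-\epsilon,
$$
where $\epsilon$ is the projection onto the span of the monomials with all exponents negative.

Let $C^0=\Lambda,C^1,\ldots,C^d$ be the terms of the \v{C}ech complex of $\Lambda$ with respect to $\xb_1,\ldots,\xb_d$. An element $z\in C^p$ is a sequence of matrices $z_n$ with entries in the $p$-th term of the complex above, where the exponents in $z_n$ are $O(g(n))$ in absolute value. Thus $\partial,\sigma,\epsilon$ act on $C^\bullet$ entry by entry, and $\partial$ commutes with multiplication by elements of $\Lambda$. We write $z\preceq D_p$ if, for all $n$, every Laurent monomial occurring in $z_n$ has total degree at most $D_p(n)$.

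\textsf{Step 3:} There are $c\ge0$ and elements $z^p\in C^p$ such that $z^0=\hb^c\psi$ and
\begin{equation}
\label{eq_zigzag}
\partial z^{p-1}=\phi^pz^p\quad\text{for } p=1,\ldots,d.
\end{equation}
To see this, invert $\hb$ and start with $z^0=\psi$. The components of $\partial\psi$ lie in the modules $M^\sharp[1/\hb\xb_i]$, so $z^1$ exists. If $z^p$ has been found and $1\le p<d$, then $\phi^p\partial z^p=\partial\partial z^{p-1}=0$. So $z^{p+1}$ exists by the choice of $\phi^{p+1}$. Finally, multiply all $z^p$ by a power of the non-zerodivisor $\hb$.

\textsf{Step 4:} We lower the degrees. Successively for $p=d,d-1,\ldots,1$, put $y^{p-1}=\sigma z^p\in C^{p-1}$ and replace
$$
z^p\ \text{ by }\ z^p-\partial y^{p-1},\qquad z^{p-1}\ \text{ by }\ z^{p-1}-\phi^py^{p-1}.
$$
The relations \eqref{eq_zigzag} are preserved, because $\partial\partial=0$ and $\phi^{p-1}\phi^p=0$ for $p\ge2$. The new $z^p$ equals $\sigma\partial z^p+\epsilon z^p$. For $p=d$ this is $\epsilon z^d\preceq D_d$. For $p<d$ it is $\sigma(\phi^{p+1}z^{p+1})$, where $z^{p+1}\preceq D_{p+1}$ by the previous stage. Hence at the end $z^p\preceq D_p$ for all $p\ge1$.

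Now $\partial z^0=\phi^1z^1\preceq D_0$, so $\deg z^0_n\le D_0(n)$ for all $n$. Moreover, $z^0=\hb^c\psi-\phi^1y^0$ lies in $M^\sharp$. Therefore every column of $z^0_n$ is a $k$-linear combination of finitely many columns of $\theta_n$. This gives $z^0\in\theta\Lambda$, which proves \eqref{eq_goal} and the claim.
\end{proof}

To reduce the general case to this one, we compare a neighborhood of a general point of $W$ with the product of $W$ and a transversal slice. In positive characteristic the comparison map may be inseparable. This is the reason for including flat quasi-finite morphisms in Theorem \ref{thm_pullback}.

\begin{proof}[Proof of Theorem \ref{thm_components}]
Put $Z=\Wild(I)$ and give $W$ the reduced structure. Suppose that the set $\Omega$ of closed points $w\in W$ with $\Oh_{V(I),w}\cong O$ is dense. After a translation, we may assume that $0\in\Omega$, that $W$ is smooth at $0$, and that $0$ lies on no other component of $Z$. Let $L\subseteq\Abb^N$ be a linear subspace complementary to the tangent space of $W$ at $0$. Then $\dim L+\dim W=N$, and $0$ is an isolated point of $L\cap Z$.

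\textsf{Step 1:} We put the isomorphisms into a family. Let $K$ be an algebraic closure of the function field of $W$, and let $\eta\in W(K)$ be the generic point. Take $\af=\bfr=I$ in Lemma \ref{lem_Artin}, and fix $m\ge2$. Consider the solutions of \eqref{eq_system} modulo $(x)^m$ in polynomials of degree less than $m$, with $\varphi(0)\in W$ and with invertible Jacobian matrix at $0$. They form a scheme of finite type over $W$. Its image contains $\Omega$ by Lemma \ref{lem_Artin}(i). Being constructible and dense, the image contains the generic point. Hence $(*_m)$ holds over $K$ with $w=\eta$, for every $m$.

Apply Lemma \ref{lem_Artin}(ii) over $K$. The resulting data are defined over a finitely generated $k[W]$-subalgebra of $K$ \cite[\S8 and 17.7.8]{EGA}. Let $T$ be its spectrum, so that $\dim T=\dim W$. After shrinking $T$, we may assume that it is smooth over $k$ and that the map $\tau\colon T\to W$ is quasi-finite. We obtain an affine scheme $U$ of finite type over $k$, a morphism $q\colon U\to T$ with a section $\iota$, and morphisms $\alpha,\beta\colon U\to\Abb^N$ such that
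\begin{enumerate}[\quad\rm(i)]
\item $(\alpha,q)$ and $(\beta,q)$ are \'etale morphisms $U\to\Abb^N\times T$;
\item $\alpha\iota=0$ and $\beta\iota=\tau$;
\item $\alpha^*I=\beta^*I$.
\end{enumerate}
By (i), $\alpha$ and $\beta$ are smooth. So (iii) and Theorem \ref{thm_pullback} give $\alpha^{-1}(Z)=\beta^{-1}(Z)$.

\textsf{Step 2:} We pass to the slice. Fix a closed point $v\in\iota(T)$, and let $V$ be an affine open neighborhood of $v$ in $\alpha^{-1}(L)$. It is \'etale over $L\times T$. Hence $V$ is smooth of pure dimension $N$, and the restriction $\alpha_V\colon V\to L$ is smooth. Let $\beta_V\colon V\to\Abb^N$ be the restriction of $\beta$.

The scheme $\alpha^{-1}(0)$ is \'etale over $T$, so the section $\iota(T)$ is open in it. Recall also that $0$ is isolated in $L\cap Z$. After shrinking $V$, we therefore have, as sets,
\begin{equation}
\label{eq_slice}
\beta_V^{-1}(Z)=\alpha_V^{-1}(L\cap Z)=\alpha_V^{-1}(0)\subseteq\iota(T).
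\end{equation}
Since $\beta(v)\in W\subseteq Z$, the fiber of $\beta_V$ through $v$ lies in $\iota(T)$. It is finite, because $\beta\iota=\tau$ is quasi-finite. The schemes $V$ and $\Abb^N$ are smooth of the same dimension, so $\beta_V$ is flat at $v$ by \cite[Theorem 23.1]{Mat}. Shrinking $V$ again, we may assume that $\beta_V$ is flat and quasi-finite.

\textsf{Step 3:} Let $I_L$ be the image of $I$ in the coordinate ring of $L$. By (iii), $\alpha_V^*I_L=\beta_V^*I$. Applying Theorem \ref{thm_pullback} to both morphisms and using \eqref{eq_slice}, we get
$$
\alpha_V^{-1}(\Wild(I_L))=\beta_V^{-1}(Z)=\alpha_V^{-1}(0).
$$
The set $\alpha_V(V)$ is an open neighborhood of $0$ in $L$. Hence $0$ is an isolated point of $\Wild(I_L)$, contradicting Proposition \ref{prop_isolated}.
\end{proof}

\section{Growth of the regularity of symbolic powers}
\label{sect_growth}

We return to homogeneous ideals. The local symbolic Rees algebra at $x\in X$ is the symbolic Rees algebra of the ideal of $X$ in $\mathcal O_{\Pbb^{r-1},x}$. The main result of the paper is

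\begin{thm}
\label{thm_main}
Let $I\subseteq k[x_1,\ldots,x_r]$ and $J\subseteq k[y_1,\ldots,y_s]$ be non-zero proper homogeneous ideals, defining the projective schemes $X$ and $Y$. Let $\Sigma$ be a finite set of complete local $k$-algebras. Assume that every closed point $x\in X$ satisfies at least one of the following conditions:
\begin{enumerate}[\quad\rm(a)]
\item $\Oh_{X,x}$ is isomorphic to a member of $\Sigma$;
\item the local symbolic Rees algebra at $x$ is finitely generated;
\item $x$ is stably equivalent to a closed point of $Y$.
\end{enumerate}
Then $\rho_I(n)=O(\rho_J(n))$.
\end{thm}

Theorem \ref{thm_intro_linear} follows by taking $J=(y_1)$, for which $\rho_J(n)=n$. Theorem \ref{thm_intro_compare} is the case in which all points satisfy (c).

For the proof, we pass to the standard affine charts. Denote by $I_i$ the ideal obtained from $I$ by setting $x_i=1$.

\begin{lem}
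\label{lem_charts}
Let $g$ be as in Section \ref{sect_wild}. Then $\reg I^{(n)}=O(g(n))$ if and only if $\Wild(I_i)=\emptyset$ for all $i$.
\end{lem}
\begin{proof}
The projection from $D(x_i)\subseteq\Abb^r$ to the $i$-th chart is smooth and surjective, and it pulls $I_i$ back to $IR_{x_i}$. By Theorem \ref{thm_pullback}, all $\Wild(I_i)$ are empty if and only if $\Wild(I)\subseteq\{0\}$. By Proposition \ref{prop_isolated}, this means that $\Wild(I)=\emptyset$. Now apply Lemma \ref{lem_Zariski} and Proposition \ref{prop_reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $g=\rho_J$. As $g$ is non-decreasing, it suffices to show that $\reg I^{(n)}=O(g(n))$.

\textsf{Step 1:} We enlarge the ambient space. Let $I'=(I,u_1,\ldots,u_s)$, where the $u_j$ are new variables. It defines the same scheme $X$, now in $\Pbb^{r+s-1}$. By Lemma \ref{lem_symbolic}(iii), its symbolic Rees algebra is obtained from that of $I$ by adjoining the $u_j$ and the $u_jt$. The same holds on the charts, so condition (b) is preserved. By \eqref{eq_add_variables}, $\reg I^{(n)}\le\reg I'^{(n)}$. In view of Lemma \ref{lem_charts}, it is enough to show that $\Wild(\af)=\emptyset$, where $\af$ is the ideal of $X$ in a standard chart $\Abb^{r+s-1}$.

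\textsf{Step 2:} We show that a point $x$ of this chart satisfying (c) is not in $\Wild(\af)$. Let
$$
\Oh_{X,x}[[t_1,\ldots,t_a]]\cong\Oh_{Y,y}[[t_1,\ldots,t_b]].
$$
Comparing embedding dimensions gives $b-a\le r-1$, so $c=r+a-b$ is positive. Let $J'=(J,v_1,\ldots,v_c)$, where the $v_j$ are new variables. By \eqref{eq_add_variables}, $\reg J'^{(n)}\le g(n)+n\le2g(n)$. Let $\bfr$ be the ideal of $Y$ in a standard chart $\Abb^{s+c-1}$ containing $y$. Then $\Wild(\bfr)=\emptyset$ by Lemma \ref{lem_charts}.

Pull $\af$ and $\bfr$ back to $\Abb^{r+s-1}\times\Abb^a$ and $\Abb^{s+c-1}\times\Abb^b$. These affine spaces have the same dimension, and the two subschemes have isomorphic completed local rings at $(x,0)$ and $(y,0)$. By Lemma \ref{lem_Artin}, the two ideals become equal on a common \'etale neighborhood of these points. Theorem \ref{thm_pullback} now gives $x\notin\Wild(\af)$.

\textsf{Step 3:} By Proposition \ref{prop_noetherian}, the points satisfying (b) are not in $\Wild(\af)$ either. So all closed points of $\Wild(\af)$ satisfy (a). If $W$ were an irreducible component of $\Wild(\af)$, then some member of the finite set $\Sigma$ would occur on a dense subset of $W$. This contradicts Theorem \ref{thm_components}. Hence $\Wild(\af)=\emptyset$.
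\end{proof}

\begin{cor}
\label{cor_classes}
We have $\reg I^{(n)}=O(n)$ in each of the following cases.
\begin{enumerate}[\quad\rm(1)]
\item A group of $k$-automorphisms of $X$ has finitely many orbits on the set of closed points where $X$ is not a local complete intersection. This includes the following, in any projective embedding: toric varieties, normal or not; unions of Schubert varieties; spherical varieties; and the projectivizations of matrix Schubert varieties, of nilpotent orbit closures, and of orbit closures of representations of Dynkin quivers.
\item The ideal $I$ is obtained from finitely many ideals generated by linear forms by taking sums, products and intersections.
\item Outside finitely many points, every completed local ring of $X$ is isomorphic to one of an affine toric variety or of a quotient $\Abb^d/G$, with $G\subseteq\mathrm{GL}_d(k)$ finite. This includes complex klt threefolds.
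\end{enumerate}
\end{cor}
\begin{proof}
We check the hypothesis of Theorem \ref{thm_intro_linear}.

(1) Points in the same orbit have isomorphic local rings. Where $X$ is a local complete intersection, symbolic and ordinary powers agree, so the local symbolic Rees algebra is finitely generated. Each listed scheme has finitely many orbits under the group that defines it.

(2) Suppose that $x$ and $x'$ lie on exactly the same members of the given collection of linear subspaces. Let $F\subseteq k^r$ be the intersection of these members. Some linear automorphism takes $x$ to $x'$ and fixes every linear form vanishing on $F$. It identifies the germs of $X$ at $x$ and $x'$. There are only finitely many subcollections.

(3) An affine toric variety has finitely many completed local rings up to isomorphism. So does $\Abb^d/G$, since they have the form $k[[x_1,\ldots,x_d]]^H$ for subgroups $H\subseteq G$. Points with isomorphic completed local rings have a common \'etale neighborhood \cite[Corollary 2.6]{Ar}. So every non-exceptional point of $X$ has a Zariski neighborhood on which only finitely many completed local rings occur, and we conclude by quasi-compactness. A complex klt threefold has quotient singularities outside a finite set, by \cite[Proposition 9.3]{GKKP}.
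\end{proof}

For other regularity bounds for ideals built from linear ideals, see Derksen and Sidman \cite{DS}.

\begin{exm}
\label{exm_toric}
Let $k$ have characteristic zero, and let $\Gamma\subseteq\Pbb^3$ be the closure of the curve $t\mapsto(t^{25},t^{29},t^{72})$. Its symbolic Rees algebra at the origin $o$ is not finitely generated \cite{GNW}. Let $I$ be the toric ideal of $\Gamma\times\Pbb^m$ in the Segre embedding, where $m\ge1$. Formally at a point of $\{o\}\times\Pbb^m$, this ideal arises from that of $\Gamma$ by adjoining variables to the ring and to the ideal. So finite generation fails along this whole $m$-dimensional locus, and neither of the two criteria recalled in the introduction applies. By Corollary \ref{cor_classes}, $\reg I^{(n)}=O(n)$.
\end{exm}

\begin{exm}
A one-parameter family of singularities is already enough to destroy the linear bound. Let $I$ be the ideal \eqref{eq_HNN} in characteristic zero. Its two components are complete intersections which meet along the line $x=y=z=0$. So all points off this line satisfy condition (b) of Theorem \ref{thm_main}. Nevertheless, $\reg I^{(n)}=n^2/4+O(n)$ by \cite[Theorem 1.2]{HT}.

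Applying Theorem \ref{thm_intro_compare} in both directions, we see that $\rho_J(n)$ has exact order $n^2$ for the ideal $J$ of any projective embedding of this scheme. The same holds for any projective scheme with a smooth surjective morphism onto it.
\end{exm}

The hypothesis of Theorem \ref{thm_intro_linear} holds for monomial ideals, where $\reg I^{(n)}/n$ and $\omega(I^{(n)})/n$ have a common limit \cite{DHNT}. Our method does not keep track of constant factors, so it leaves the following open.

\begin{quest}
Assume that $X$ has finitely many completed local rings up to isomorphism. Does $\reg I^{(n)}/n$ converge? Is this true at least for toric ideals?
\end{quest}

\end{document}
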